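\documentclass{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ds}{\mathsf d}
\newcommand{\IDV}{I_{\mathrm{DV}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{(\Alph{hyp})}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
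\numberwithin{equation}{section}

\title{Full large deviations for Markov chains on Euclidean spaces\\ without irreducibility or exponential tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the full large deviation principle for the empirical measures of Markov chains on $\R^d$ with light-tailed steps and semialgebraic coefficients, keeping track of the mass that escapes to infinity. The chain may be transient and may have several communicating classes. At the process level, the rate function is the Donsker-Varadhan entropy on a set of admissible measures and is infinite elsewhere. This set is purely geometric, and need not be convex. Without the semialgebraic hypothesis, we give a necessary and sufficient condition for the process-level principle.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(X_n)_{n\geq0}$ be a Markov chain with kernel $p$ on a Borel set $E\subseteq\R^d$, started at a point $o\in E$. We are interested in the large deviations of its \emph{empirical measures}
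\[
L_n=\frac1n\sum_{k=0}^{n-1}\delta_{X_k}.
\]

\begin{defi}
Random elements $(Y_n)$ of a metrizable space satisfy the \emph{full large deviation principle} (LDP) with lower semicontinuous rate function $I$ if, for $O$ open and $F$ closed,
\[
\liminf_{n\to\infty}\frac1n\log\P(Y_n\in O)\geq-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\P(Y_n\in F)\leq-\inf_FI.
\]
The LDP is \emph{weak} if the second bound is only required for compact $F$. The function $I$ is \emph{good} if its sublevel sets are compact.
\end{defi}

Since the work of Donsker and Varadhan \cite{DV}, the full LDP has usually been obtained from two hypotheses, irreducibility and exponential tightness; see \cite{DZ,deacosta}. The weak LDP does not need the second one, and the first has been removed by Jiang and Wu \cite{JW} and Daures \cite{D25} on countable spaces, and by Daures \cite{D26} for kernels with densities on $\R^d$. In the countable case, the rate function is the Donsker-Varadhan entropy on a set of \emph{admissible measures} and is infinite elsewhere. The same form is conjectured in \cite{D26} on $\R^d$.

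A weak LDP, however, ignores the trajectories that spend a positive fraction of their time far from the origin. It therefore does not determine the large deviations of an average $L_n(f)$. These trajectories matter for random walks, for queues, and for populations close to extinction in logarithmic coordinates. Such chains are not exponentially tight, and the full LDP in $\Pc(E)$ can fail for them \cite{BJV}.

The natural remedy is to compactify the state space \cite{Var}. This has been carried out for reflected processes on a half-line by Budhiraja and Dupuis \cite{BD}, for nearest-neighbor walks on $\Z\cup\{\pm\infty\}$ by Fatras \cite{Fat}, and, modulo translations, for Brownian motion and random walks in \cite{MV,EP}. We know of no general result of this kind for inhomogeneous chains in dimension $d\geq2$. There the chain can follow a wall along which its coefficients change, cross to another wall, and repeat this at every scale between $1$ and $n$. The closest results are the sample path LDP for queueing networks \cite{DE,IR}, where the walls are flat, and the process-level LDP for random walks in random environment \cite{RS}, which relies on the stationarity of the environment.

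In the present article we prove the full LDP in every dimension, on every \emph{tame} compactification, and we identify the rate function. Tame means, roughly, that the coefficients and the observables are uniform limits of semialgebraic functions. No recurrence is assumed, and there may be finitely many communicating classes. The rate function has the form found in \cite{JW,D25}, provided that admissibility is defined for the empirical process and not for the empirical measure. The precise statement is Theorem~\ref{theo:main}. It applies for instance to randomly perturbed Lotka-Volterra systems with any number of competing species.

The proof separates probability from geometry. We first show, without tameness, that a single deterministic sequence whose empirical process is close to a measure $Q$ forces the chain to approximate $Q$ with the probability predicted by entropy. The LDP is then equivalent to a deterministic property: what can be approximated at infinitely many times can be approximated at all large times (Theorem~\ref{theo:criterion}). We prove this property in the tame case by induction on the dimension. The induction combines Lipschitz stratifications with a multiscale version of the slicing, stitching and cycle decompositions of \cite{D25,D26}.

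The rest of this section contains the notation, the assumptions and the results. Section~\ref{sec:RL} reduces the results to three propositions. The two probabilistic ones are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the geometric one in Sections~\ref{sec:shortcut} to~\ref{sec:geom}. The appendix contains a lemma on semialgebraic sets and some examples.

\subsection{Notation}
\subsubsection{Compactifications}
A \emph{compactification} is a compact metrizable space $\Kc$ that contains $\R^d$ as a dense subspace, such that addition extends to a continuous map $\Kc\times\R^d\to\Kc$. Examples are $\R^d\cup\{\infty\}$, the ball obtained by adding a sphere of directions, and the cube $[-\infty,\infty]^d$. Any countable family of bounded uniformly continuous functions \emph{generates} a compactification to which they extend continuously: the spectrum of the closed unital algebra generated by their translates and by $C_0(\R^d)$. We fix $\Kc$ and write $\overline A$ for the closure of $A$ in $\Kc$.

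\subsubsection{Classes and words}
We fix a finite Borel partition $(C_j)_{j\in\mathcal J}$ of $E$ into \emph{classes}, and a partial order $\leadsto$ on $\mathcal J$. For $x\in C_i$ and $y\in C_j$, we write $x\leadsto y$ if $i\leadsto j$. We require that $p(x,\{y\mid x\leadsto y\})=1$ for all $x$. The irreducible case is that of a single class.

A \emph{word} is a finite sequence $u=(u_0,\ldots,u_n)$ in $E$, and $|u|=n$ is its number of steps. It is \emph{ordered} if $u_0=o$ and $u_k\leadsto u_{k+1}$ for all $k<n$. The steps of an ordered word are otherwise arbitrary.

\subsubsection{The empirical process}
Let $\Omega$ be the closed set of sequences $(\omega,\xi_1,\xi_2,\ldots)\in\Kc\times(\R^d)^{\mathbb N}$ such that $\omega+Z_m\in\overline E$ for all $m\geq0$, where $Z_m=\xi_1+\ldots+\xi_m$. The shift is $T(\omega,\xi_1,\xi_2,\ldots)=(\omega+\xi_1,\xi_2,\ldots)$, and $\Fc_m$ is the $\sigma$-algebra generated by $\omega,\xi_1,\ldots,\xi_m$. A \emph{local function} is a bounded continuous map $F:\Kc\times(\R^d)^l\to\R^e$, viewed as a function on $\Omega$.

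Let $\Pc_1(\Omega)$ be the set of probability measures $Q$ on $\Omega$ with $Q(|\xi_1|)<\infty$. Convergence in $\Pc_1(\Omega)$ means weak convergence together with convergence of this moment. The topology is metrizable. Since the moment is weakly lower semicontinuous, the sets
\begin{equation}\label{eq:base}
\big\{Q'\ \big|\ |Q'(F)-Q(F)|<\delta,\ Q'(|\xi_1|)<Q(|\xi_1|)+\delta\big\},\qquad F\text{ local},\ \delta>0,
\end{equation}
form a base of neighborhoods of $Q$. We denote by $Q_0$ the law of $\omega$ under $Q$.

For a word $u$ with $n\geq1$ steps, set
\[
\hat u=(u_0,u_1-u_0,\ldots,u_n-u_{n-1},0,0,\ldots),\qquad R[u]=\frac1n\sum_{k<n}\delta_{T^k\hat u}.
\]
The \emph{empirical process} is $R_n=R[(X_0,\ldots,X_n)]$, so that $(R_n)_0=L_n$. If $|u^n|=n$ and $R[u^n]$ converges, then each $|\xi_k|$ is uniformly integrable under the measures $R[u^n]$. In particular, the longest step of $u^n$ has length $o(n)$.

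\subsection{Assumptions}
Let $q(x,\cdot)$ be the law of $X_{n+1}-X_n$ given $X_n=x$.

\subsubsection{Continuity and tails}
\begin{hyp}\label{A}
The map $x\mapsto q(x,\cdot)$ extends to a weakly continuous map $\overline E\to\Pc(\R^d)$, and the sets $\overline{C_j}$ are pairwise disjoint.
\end{hyp}
\begin{hyp}\label{B}
For all $t>0$, $\sup_{x\in E}\int e^{t|\xi|}q(x,d\xi)<\infty$.
\end{hyp}
Under \ref{A}, the chain extends to a Feller chain on $\overline E$. Let $\P_\omega$ be the law on $\Omega$ of its starting point $\omega$ and its steps. It depends continuously on $\omega$, and $\P=\P_o$. For a $T$-invariant $Q$, let $H_m(Q)$ be the relative entropy on $\Fc_m$ of $Q$ with respect to $\P_{Q_0}=\int\P_\omega\,Q_0(d\omega)$. The \emph{Donsker-Varadhan entropy} of $Q$ is
\[
H(Q)=\sup_{m\geq1}\frac1mH_m(Q).
\]
By superadditivity, this supremum is also a limit.

\subsubsection{Communication}
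\begin{hyp}\label{C}
For every $\vartheta\in(0,1)$ there is $c>0$ with the following property. For every $\epsilon>0$ there is $c_\epsilon$ such that, for all $x\leadsto y$ and all Borel sets $A$,
\[
p(y,A)\leq c_\epsilon\,e^{c|x-y|}\sum_{k\geq1}\vartheta^kp^k(x,A)+\epsilon .
\]
\end{hyp}
This weakens the classical Assumption (U) of \cite[Section 6.3]{DZ} in three ways: only pairs $x\leadsto y$ are compared, an error $\epsilon$ is allowed, and the constant may grow exponentially with $|x-y|$, as in the communication conditions of \cite{DE,IR}. In practice one checks it as follows.

\begin{lem}\label{lem:C}
Assumption~\ref{C} holds if there are Borel sets $B_y\subseteq E$ and a constant $c$ such that:
\begin{enumerate}
\item if $x\leadsto y$, then $p^k(x,B_y)\geq e^{-c(1+|x-y|)}$ for some $0\leq k\leq c(1+|x-y|)$;
\item for each $\epsilon>0$ there is $c_\epsilon$ with $p(y,A)\leq c_\epsilon\,p(y',A)+\epsilon$ for all $y\in E$, $y'\in B_y$ and $A$.
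\end{enumerate}
\end{lem}
\begin{proof}
Integrating the second bound against $p^k(x,dy')$ over $B_y$ gives $p(y,A)\leq c_\epsilon e^{c(1+|x-y|)}p^{k+1}(x,A)+\epsilon$. Moreover, $\vartheta^{-k-1}$ grows at most exponentially with $|x-y|$.
\end{proof}

\subsubsection{Tameness}
A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A map or a family of sets is semialgebraic if its graph is. We use the following standard facts \cite{vdD}. The class is stable under first-order definitions, hence under infima, and admits choice functions. In a semialgebraic family of finite sets, the cardinality is bounded. A bounded semialgebraic function of one variable has a limit at infinity.

We call a function on $\R^d$ \emph{tame} if it is bounded, uniformly continuous, and a uniform limit of semialgebraic functions. An example is $\tanh(x_2-\sqrt{|x_1|})$. We call $\Kc$ tame if all its continuous functions restrict to tame functions. Tame functions form a closed translation invariant algebra containing $C_0(\R^d)$, so any countable family of them generates a tame compactification. The three compactifications mentioned above are tame.

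\begin{hyp}\label{D}
The compactification $\Kc$ is tame and the classes $C_j$ are semialgebraic.
\end{hyp}

\subsection{Main results}
\begin{defi}
A measure $Q\in\Pc_1(\Omega)$ is \emph{admissible} if there are ordered words $u^n$ with $|u^n|=n$ and $R[u^n]\to Q$. It is \emph{weakly admissible} if this holds along a subsequence. We denote the two sets by $\Ac\subseteq\Ac'$.
\end{defi}
These sets consist of $T$-invariant measures. They depend on $\Kc$, on the ordered classes and on $o$, but not on the transition probabilities.

\begin{theo}\label{theo:main}
Assume \ref{A}, \ref{B}, \ref{C} and \ref{D}. Then:
\begin{enumerate}
\item $(R_n)$ satisfies the full LDP in $\Pc_1(\Omega)$, with the good rate function equal to $H$ on $\Ac$ and to $\infty$ outside $\Ac$;
\item $(L_n)$ satisfies the full LDP in the weak topology of $\Pc(\overline E)$, with the good rate function
\begin{equation}\label{eq:I}
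I(\mu)=\inf\{H(Q)\mid Q\in\Ac,\ Q_0=\mu\}.
\end{equation}
\end{enumerate}
\end{theo}

Assumption~\ref{D} cannot simply be dropped (Example~\ref{ex:wild}). The next result says exactly what it is needed for.

\begin{theo}\label{theo:criterion}
Assume \ref{A}, \ref{B} and \ref{C}. Then $(R_n)$ satisfies the full LDP if and only if every weakly admissible measure of finite entropy is admissible. In that case, both conclusions of Theorem~\ref{theo:main} hold.
\end{theo}

Here is a special case in which no compactification appears in the statement.

\begin{coro}
Let $X_{n+1}=X_n+b(X_n)+\sigma(X_n)N_{n+1}$ in $\R^d$, where the $N_n$ are independent standard Gaussian vectors, $b$ and $\sigma$ have tame entries, and $\sigma^{-1}$ is bounded. For every $f:\R^d\to\R^k$ with tame entries, $(L_n(f))$ satisfies the full LDP in $\R^k$ with a good rate function.
\end{coro}
\begin{proof}
Take one class, and let $\Kc$ be generated by $b$, $\sigma$ and $f$. Assumptions \ref{A}, \ref{B} and \ref{D} are clear. The densities of the steps are bounded above and locally bounded below, uniformly in the starting point. Hence Lemma~\ref{lem:C} applies, with $B_y$ the unit ball around $y$. Conclude by the contraction principle.
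\end{proof}

Without the constraint $Q\in\Ac$, the infimum of $H$ over invariant $Q$ with $Q_0=\mu$ would be the usual functional $\IDV(\mu)=\sup_f\int\log(f/pf)\,d\mu$ of the extended chain. The constraint matters even with one class: it can give $\IDV(\mu)<I(\mu)<\infty$ and make $I$ non-convex. For the cube, Proposition~\ref{prop:cube} describes the constraint explicitly, also for lattice chains. In dimension one this proves a formula conjectured by Fatras (Example~\ref{ex:line}).

Our hypotheses are not comparable with those of \cite{D26}. We need no densities, but we have finitely many classes, and our bounds are uniform in space. An initial law with all exponential moments can be treated by adding an initial state as in \cite{D26}. One places this state outside the hyperplane $\R^d\times\{0\}$ of $\R^{d+1}$ and makes it a class of its own.

\section{The Ruelle-Lanford function}\label{sec:RL}
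For $Q\in\Pc_1(\Omega)$, set
\[
\underline s(Q)=\inf_O\liminf_{n\to\infty}\frac1n\log\P(R_n\in O),\qquad
\overline s(Q)=\inf_O\limsup_{n\to\infty}\frac1n\log\P(R_n\in O),
\]
where $O$ ranges over the open neighborhoods of $Q$. The \emph{Ruelle-Lanford function} is said to exist if $\underline s=\overline s$. We use it through the following standard fact \cite[Lemma 1.2.18, Theorems 4.1.11 and 4.1.18].

\begin{lem}\label{lem:RL}
If $(R_n)$ is exponentially tight in $\Pc_1(\Omega)$, then it satisfies the full LDP if and only if $\underline s=\overline s$. The rate function is then $-\underline s$, and it is good.
\end{lem}

\begin{prop}\label{prop:upper}
Assume \ref{A} and \ref{B}. Then $(R_n)$ is exponentially tight in $\Pc_1(\Omega)$. Moreover, $\underline s=-\infty$ outside $\Ac$, $\overline s=-\infty$ outside $\Ac'$, and $\overline s\leq-H$ on $\Ac'$.
\end{prop}

\begin{prop}\label{prop:lower}
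Assume \ref{A}, \ref{B} and \ref{C}. Let $\Nc\subseteq\mathbb N$ be infinite, and let $u^n$, $n\in\Nc$, be ordered words with $|u^n|=n$ and $R[u^n]\to Q$. Then every open neighborhood $O$ of $Q$ satisfies
\[
\liminf_{n\in\Nc}\frac1n\log\P(R_n\in O)\geq-H(Q).
\]
\end{prop}

\begin{prop}\label{prop:geom}
Assume \ref{D}. Then $\Ac'=\Ac$.
\end{prop}

By the first two propositions, $\underline s$ equals $-H$ on $\Ac$ and $-\infty$ elsewhere, while $\overline s$ equals $-H$ on $\Ac'$ and $-\infty$ elsewhere. Theorem~\ref{theo:criterion} follows from Lemma~\ref{lem:RL} and the contraction principle. Theorem~\ref{theo:main} then follows from Proposition~\ref{prop:geom}.

\subsection{Non-admissible measures and the upper bound}\label{sec:upper}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\delta,M>0$. By \ref{B}, there is $t$ such that $\int e^{(M+1)(|\xi|-t)^+/\delta}q(x,d\xi)\leq e$ for all $x$. Chebyshev's inequality gives
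\begin{equation}\label{eq:tails}
\P\big(R_n((|\xi_1|-t)^+)\geq\delta\big)\leq e^{-Mn},\qquad n\geq1.
\end{equation}
Let $t_i$ correspond to the pair $(1/i,M+i)$. Consider the measures $R[u]$ such that $R[u]((|\xi_1|-t_i)^+)<1/i$ for all $i\geq1$. They form a tight family, since $R[u](|\xi_k|)\leq R[u](|\xi_1|)$, and they integrate $|\xi_1|$ uniformly. So this family is relatively compact, and it contains $R_n$ with probability at least $1-e^{-Mn}$. This proves exponential tightness.

The word $(X_0,\ldots,X_n)$ is almost surely ordered. If $Q\notin\Ac$ (resp. $Q\notin\Ac'$), some neighborhood of $Q$ therefore has probability zero for infinitely many $n$ (resp. for all large $n$).

Finally, let $G$ be a real local function of $(\omega,\xi_1,\ldots,\xi_m)$, and set $G'=G-\log\E_\omega e^G$. This function is bounded and continuous, and $\E[e^{G'\circ T^k}\mid\Fc_k]=1$. Sorting the indices modulo $m$ and using H\"older's inequality, we get
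\[
\E\exp\Big(\frac1m\sum_{k<n}G'\circ T^k\Big)\leq1 .
\]
The sum differs from $nR_n(G')$ by a bounded amount, so $\overline s(Q)\leq-Q(G')/m$. By Jensen's inequality, $Q(G')\geq Q(G)-\log\E_{Q_0}e^G$. The supremum of the right-hand side over $G$ is $H_m(Q)$.
\end{proof}

\subsection{The lower bound for admissible measures}\label{sec:lower}
In this section we prove Proposition~\ref{prop:lower}. We keep one letter of $u^n$ out of $m$, and we let the chain travel between these checkpoints. As in the subadditive arguments used for random walks in random environment, prescribing a displacement over $m$ steps costs only a polynomial factor in $m$.

We may assume $H(Q)<\infty$. Fix a local function $F:\Kc\times(\R^d)^l\to\R^e$ whose first coordinate is the constant $1$, and a number $\ell>1$. Set $a=Q(F)$, $S_k=\sum_{i<k}F\circ T^i$, and
\[
U(x,s)=\sum_{k\geq0}2^{-k}\,\E_x\,e^{-\ell|s+S_k|},\qquad x\in E,\ s\in\R^e .
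\]
Then $e^{-\ell|s|}\leq U(x,s)\leq2$. In this section, $M$ denotes positive constants that do not depend on $m$, $n$ or $s$.

\begin{lem}\label{lem:harnack}
There are $c,M>0$ such that $U(y,s)\leq Me^{c|x-y|}U(x,s)$ for all $x\leadsto y$ and all $s$.
\end{lem}
\begin{proof}
Let $b=e^{\ell\|F\|_\infty}$. Since $S_{k+i}=S_k+S_i\circ T^k$, the Markov property gives
\[
U(y,s)\leq e^{-\ell|s|}+b\,\E_yU(X_1,s),\qquad \E_xU(X_k,s)\leq(2b)^kU(x,s).
\]
Apply \ref{C} with $\vartheta=1/(4b)$. Let $\nu$ be the positive part of $p(y,\cdot)-c_\epsilon e^{c|x-y|}\sum_k\vartheta^kp^k(x,\cdot)$. Then
\[
U(y,s)\leq\big(1+bc_\epsilon e^{c|x-y|}\big)U(x,s)+b\int U(w,s)\,\nu(dw).
\]
We have $\nu\leq p(y,\cdot)$ and $\nu(E)\leq\epsilon$. By the Cauchy-Schwarz inequality and \ref{B}, we can fix $\epsilon$, independently of $x$ and $y$, so that $b\int e^{c|w-y|}\nu(dw)\leq1/2$. The finite number $U^*=\sup\{e^{-c|x-y|}U(y,s)\mid x\leadsto y\}$ then satisfies $U^*\leq(1+bc_\epsilon)U(x,s)+U^*/2$.
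\end{proof}

\begin{lem}\label{lem:resolvent}
We have $\liminf_{n\in\Nc}\frac1n\log\big(2^nU(o,-na)\big)\geq-H(Q)$.
\end{lem}
\begin{proof}
Replace $\Nc$ by a subsequence along which the lower limit is a limit, and fix $m$.

\emph{Step 1: choice of the checkpoints.} For $0\leq j<m$, consider the measures $\frac mn\sum_k\delta_{T^k\hat u^n}$, where the sum is over $k<n$ with $k\equiv j$ modulo $m$. Their average over $j$ is $R[u^n]$. Along a further subsequence, they converge weakly to probability measures $Q^j$, with $|Z_m|$ uniformly integrable. Passing to the limit in the corresponding sums, we obtain
\begin{equation}\label{eq:Qj}
\frac1m\sum_jQ^j=Q,\qquad Q^j(S_m)=ma,\qquad Q^j(|Z_m|)\leq mQ(|\xi_1|).
\end{equation}
Let $g$ be the density of $Q$ with respect to $\P_{Q_0}$ on $\Fc_m$. Since $Q(\log g)=H_m(Q)$, we can fix $j$ such that $Q^j(\log g)\leq mH(Q)$. The checkpoints are $y_i=u^n_{j+im}$, for $0\leq i\leq N:=\lfloor(n-j)/m\rfloor$.

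\emph{Step 2: one block.} Let $\Gamma$ be the event that $\omega$ and $\omega+Z_m$ lie in the closure of the same class. It is open and closed in $\Omega$. An ordered word changes class a bounded number of times, so $Q(\Gamma)=1$. Let $\tilde S_m$ be the function $S_m$ evaluated at $(\omega,\xi_1,\ldots,\xi_m,0,0,\ldots)$. It is $\Fc_m$-measurable, and $|\tilde S_m-S_m|\leq2l\|F\|_\infty$. For $\omega\in\overline E$ and $z\in\R^d$, define a measure on $\R^e$ and its logarithmic Laplace transform by
\[
\nu_{\omega,z}=\E_\omega\big[\mathbf 1_\Gamma\,e^{-c|Z_m-z|}\,\delta_{\tilde S_m}\big]+e^{-c|z|}\delta_0,\qquad
\Lambda(\omega,z,\lambda)=\log\int e^{\lambda\cdot\sigma}\nu_{\omega,z}(d\sigma).
\]
The function $\Lambda$ is continuous and is Lipschitz in $\lambda$, uniformly in $(\omega,z)$. For $|\lambda|\leq\ell$, it lies between $-c|z|$ and $\ell m\|F\|_\infty+\log2$.

The Markov property gives $U(x,s)\geq M^{-1}2^{-m}\E_xU(X_m,s+\tilde S_m)$. Let $x\leadsto y$. On $\Gamma$ we have $X_m\leadsto y$. Applying Lemma~\ref{lem:harnack} to the pairs $(X_m,y)$ and $(x,y)$ and averaging the two bounds, we get
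\[
U(x,s)\geq M^{-1}2^{-m}\int U(y,s+\sigma)\,\nu_{x,y-x}(d\sigma).
\]

\emph{Step 3: all blocks.} Write $\nu_i=\nu_{y_i,y_{i+1}-y_i}$ and $Y=\sigma_0+\ldots+\sigma_{N-1}-na$. We iterate the last inequality, and use Lemma~\ref{lem:harnack} once more between $o$ and $y_0$. This gives
\[
2^nU(o,-na)\geq M^{-N}e^{-o(n)}\int e^{-\ell|Y|}\prod_{i<N}\nu_i(d\sigma_i).
\]
Let $\lambda_n$ minimize
\[
\Phi_n(\lambda)=\sum_{i<N}\Lambda(y_i,y_{i+1}-y_i,\lambda)-n\lambda\cdot a
\]
over $|\lambda|\leq\ell$, and let $v=\nabla\Phi_n(\lambda_n)$. First-order optimality gives $\ell|v|+\lambda_n\cdot v\leq0$. Under the probability measure $e^{\lambda_n\cdot Y-\Phi_n(\lambda_n)}\prod_i\nu_i$, the $\sigma_i$ are independent and bounded, and $Y$ has mean $v$. So $|Y|$ has mean at most $|v|+O(\sqrt n)$. By Jensen's inequality, the logarithm of the last integral is at least $\Phi_n(\lambda_n)-O(\sqrt n)$. Moreover, by Step~1, uniformly in $|\lambda|\leq\ell$,
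\begin{equation}\label{eq:Phi}
\frac mn\Phi_n(\lambda)\longrightarrow\int\Lambda(\omega,Z_m,\lambda)\,dQ^j-m\lambda\cdot a .
\end{equation}

\emph{Step 4: the entropy bound.} Let $|\lambda|\leq\ell$ and $\Psi=\lambda\cdot\tilde S_m-\Lambda(\omega,Z_m,\lambda)-|Z_m|/m$. If $z$ lies in a unit cube $B$, then
\[
e^{\Lambda(\omega,z,\lambda)}\geq e^{-c\sqrt d}\,\E_\omega\big[\mathbf 1_\Gamma\mathbf 1_{Z_m\in B}\,e^{\lambda\cdot\tilde S_m}\big].
\]
Summing over a partition of $\R^d$ into unit cubes, we obtain
\[
\E_\omega[\mathbf 1_\Gamma e^\Psi]\leq e^{c\sqrt d}\sum_Be^{-\dist(0,B)/m}\leq Mm^d .
\]
Since $Q^j\leq mQ$, Jensen's inequality yields
\[
Q^j(\Psi-\log g)\leq\log\big(m\,Q(\mathbf 1_\Gamma e^\Psi/g)\big)\leq\log(Mm^{d+1}).
\]
By \eqref{eq:Qj} and the choice of $j$, the limit in \eqref{eq:Phi} is thus at least $-mH(Q)-(d+1)\log m-M$. The limit in the statement is therefore at least $-H(Q)-((d+1)\log m+M)/m$. Let $m\to\infty$.
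\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The first coordinate of $S_k-na$ is $k-n$. Hence $|k-n|\leq|S_k-na|$ and $|S_n-na|\leq(1+\|F\|_\infty)|S_k-na|$. With $\ell'=(\ell-1)/(1+\|F\|_\infty)$, this gives, for every $\delta>0$,
\[
2^nU(o,-na)\leq\sum_k(2/e)^{|k-n|}\,\E\,e^{-\ell'|S_n-na|}
\leq7\big(\P(|S_n-na|<\delta n)+e^{-\ell'\delta n}\big).
\]
Choose $\ell$ so that $\ell'\delta>H(Q)$. Since $S_n-nR_n(F)$ is bounded, Lemma~\ref{lem:resolvent} proves the desired bound for the set $\{Q'\mid|Q'(F)-Q(F)|<2\delta\}$. To add the moment condition of \eqref{eq:base}, take $t$ as in \eqref{eq:tails} with $M>H(Q)$, and include $\min(|\xi_1|,t)$ among the coordinates of $F$.
\end{proof}

\subsection{Shortcut distances}\label{sec:shortcut}
The remainder of the proof is deterministic. Proposition~\ref{prop:geom} will be deduced from a result on shortest paths.

Fix a dimension $D$, finitely many vectors $\zeta_i\in\R^D$, and numbers $\gamma_i>0$. An \emph{environment} is a list $O=(O_i)$ of open subsets of $\R^D$. A \emph{path} is a finite succession of moves of two kinds:
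\begin{itemize}
\item a \emph{plain move} from any $x$ to any $y$, which costs $|x-y|$;
\item a \emph{shortcut} from $x\in O_i$ to $x+\zeta_i$, which costs $\gamma_i$.
\end{itemize}
Let $\ds_O(x,y)$ be the infimum of the costs of the paths from $x$ to $y$. Fix $\alpha\in(0,1]$ with $\alpha|\zeta_i|\leq\gamma_i$ for all $i$. The function $\ds_O$ need not be symmetric, but it satisfies the triangle inequality and
\[
\alpha|x-y|\leq\ds_O(x,y)\leq|x-y|.
\]
It is $1$-Lipschitz in each variable, and it is unchanged if each $O_i$ is replaced by a dense open subset.

\begin{theo}\label{theo:shortcut}
Let $(O^a)$ be a semialgebraic family of environments, and let $\epsilon>0$. There is a semialgebraic function $g$ such that, for all $a,x,y$,
\[
\ds_{O^a}(x,y)\leq g(a,x,y)\leq\ds_{O^a}(x,y)+\epsilon|x-y|.
\]
In particular, for a semialgebraic environment $O$, the limit $\lim_{n\to\infty}\frac1n\ds_O(nx,ny)$ exists for all $x,y$.
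\end{theo}

The second assertion follows from the first, because $n\mapsto g(nx,ny)/n$ is bounded and semialgebraic. The first is modeled on a theorem of Kurdyka and Orro \cite{KO} for the inner distance of a subanalytic set. There, a nearly shortest path can be made to visit each cell of a suitable finite partition only once. Here it may have to alternate between the sets $O_i$ an unbounded number of times.

We prove the theorem under the extra hypothesis that $O^a$ is invariant under translation by a linear subspace $V_a$ of codimension $r$, which depends semialgebraically on $a$. We argue by induction on $r$; the case $r=D$ is the theorem. So fix $r$ and, if $r\geq1$, assume the result for $r-1$. We omit $a$ from the notation. All constants are independent of $a$, and ``semialgebraic'' means jointly with $a$. Let $\pi$ be the orthogonal projection onto $V^\perp$.

A \emph{majorant} is a semialgebraic function $g$ such that $\ds(x,y)\leq g(x,y)\leq|x-y|$ and $g(x+v,y+v)=g(x,y)$ for $v\in V$. If $g$ is a majorant, then so is
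\[
g^{*N}(x,y)=\inf\Big\{\sum_{i<N}g(x_i,x_{i+1})\ \Big|\ x_0=x,\ x_N=y\Big\}.
\]
The induction hypothesis gives a good majorant at short range.

\begin{lem}\label{lem:local}
There is a nonempty finite semialgebraic set $Y^0\subseteq V^\perp$ with the following property. For each $\epsilon>0$ there is $\delta\in(0,1/4]$ such that, for each $\rho_0>0$, some majorant $g$ satisfies
\[
g(x,y)\leq\ds(x,y)+\epsilon|x-y|\quad\text{whenever}\quad|x-y|\leq2\rho(x),
\]
where $\rho(x)=\max\big(\rho_0,\delta\dist(\pi x,Y^0)\big)$.
\end{lem}
\begin{proof}
When $|x-y|\leq2\rho_0$, only paths with at most $2\rho_0/\min_i\gamma_i$ shortcuts matter, and consecutive plain moves can be merged. In this range $\ds$ is thus semialgebraic, and we take $g=\ds$. This settles the case $r=0$, with $Y^0=\{0\}$ and $g(x,y)=|x-y|$ for the other pairs.

Let $r\geq1$, and let $Y$ be the union of the boundaries of the $O_i$. It is closed, nowhere dense and $V$-invariant. Replacing $O_i$ by $O_i\setminus Y$, we may assume that each $O_i$ is a union of components of $\R^D\setminus Y$. Choose semialgebraically an orthonormal basis of $V^\perp$, and apply Lemma~\ref{lem:straight} of the appendix to $Y\cap V^\perp$, with a parameter $\epsilon'\leq1/2$. It provides $Y^0$, a number $\delta'$ and, when $s:=\delta'\dist(\pi x,Y^0)>0$, a unit vector $v\in V^\perp$. Set
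\[
\tilde O_i=\{z\mid z-\langle z-x,v\rangle v\in O_i\}.
\]
These environments form a semialgebraic family with parameter $(a,x)$, and they are invariant under $V+\R v$. Extending the map of Lemma~\ref{lem:straight} by the identity on $V$, we get a bijection $h$ of $\R^D$ such that $h(x)=x$, $\Lip(h-\mathrm{id})\leq\epsilon'$, and
\[
z\in\tilde O_i\iff h(z)\in O_i\qquad\text{for }|z-x|\leq s .
\]

Let $|x-y|\leq\alpha s/2$. In either environment, a path from $x$ of cost at most $|x-y|$ has Euclidean length at most $|x-y|/\alpha\leq s/2$. Transport such a path from $\tilde O$ to $O$ by $h$. A shortcut from $z$ becomes the shortcut from $h(z)$, followed by a plain move of length at most $\epsilon'|\zeta_i|$. The total cost increases by at most $\epsilon'|x-y|/\alpha$, and $|h(y)-y|\leq\epsilon'|x-y|$. The same argument applies to $h^{-1}$, which satisfies $\Lip(h^{-1}-\mathrm{id})\leq2\epsilon'$. Therefore
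\[
|\ds_O(x,y)-\ds_{\tilde O}(x,y)|\leq4\epsilon'|x-y|/\alpha .
\]
Let $\tilde g$ be given by the induction hypothesis for $\tilde O$ and $\epsilon'$. For $2\rho_0<|x-y|\leq\alpha s/2$, let $g(x,y)$ be the smaller of $|x-y|$ and $\tilde g((a,x),x,y)+4\epsilon'|x-y|/\alpha$. For the remaining pairs, let $g(x,y)=|x-y|$. Make $g$ invariant by evaluating it at $(\pi x,y-x+\pi x)$. The lemma follows for $\epsilon'$ small enough, with $\delta=\min(\alpha\delta',1)/4$.
\end{proof}

\subsection{Slicing and stitching paths}\label{sec:slicing}
In this section we complete the induction step. Fix $0<\epsilon\leq\alpha/4$, and set $b=1+2\max_i|\zeta_i|$ and $\rho_0=b/\epsilon$. Take $\delta$, $\rho$ and $g$ from Lemma~\ref{lem:local}. The function $\rho$ is $V$-invariant and $\frac14$-Lipschitz.

For each $i\geq0$, choose a maximal $\epsilon2^i\rho_0$-separated subset of $\{w\in V^\perp\mid2^i\rho_0\leq\rho(w)<2^{i+1}\rho_0\}$. This region is covered by $|Y^0|$ balls of radius $2^{i+1}\rho_0/\delta$, so the subsets have bounded cardinality. Let $W$ be their union. Every $x\in\R^D$ lies within $\epsilon\rho(x)$ of $W+V$. Summing a geometric series, we also find a constant $N_0$ such that
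\begin{equation}\label{eq:net}
\sum_{w\in W,\ \rho(w)\leq s}\rho(w)\leq N_0\,s,\qquad s>0 .
\end{equation}

An \emph{itinerary} is a sequence $z_0,\ldots,z_k$ in $W+V$ with $|z_{i+1}-z_i|\leq2\rho(z_i)$. Its $i$-th step has \emph{size} $\rho(z_i)$ and \emph{cost} $g(z_i,z_{i+1})$. The size and the cost of the itinerary are the sums over its steps. It is \emph{simple} if $\pi z_0,\ldots,\pi z_{k-1}$ are distinct. A \emph{loop} is a simple itinerary with $k\geq1$ and $\pi z_k=\pi z_0$.

\subsubsection{Stitching}
An itinerary may have arbitrarily many steps. We replace it by boundedly many steps, and boundedly many loops that are each repeated many times.

\begin{lem}\label{lem:stitch}
There is a majorant $g^\sharp$ such that $g^\sharp(z_0,z_k)\leq K+\epsilon\Sigma$ for every itinerary $z_0,\ldots,z_k$ of cost $K$ and size $\Sigma$.
\end{lem}
\begin{proof}
Define $\eta$ by $(1+6(D+2)N_0)\eta=\epsilon$, and set $\eta'=\eta/(2N_0)$ and $N=\lceil2/\eta'\rceil+1$.

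\emph{Step 1: simple itineraries.} At most $1/\eta'$ steps have size larger than $\eta'\Sigma$. If the itinerary is simple, the other steps have total size at most $N_0\eta'\Sigma$, by \eqref{eq:net}. Replace each maximal run of these other steps by a single step. Its cost is at most twice the size of the run. Hence
\begin{equation}\label{eq:simple}
g^{*N}(z_0,z_k)\leq K+\eta\Sigma\qquad\text{for simple itineraries.}
\end{equation}

\emph{Step 2: repeating a loop.} Let $v\in V$, $t\geq0$ and $x,w\in\R^D$. We can go from $x$ to $w$, advance $\lfloor t\rfloor$ times by $v$, and then go to $x+tv$. By $V$-invariance,
\begin{equation}\label{eq:repeat}
\ds(x,x+tv)\leq t\,g^{*N}(w,w+v)+2|x-w|+|v|.
\end{equation}
Let $\hat g(x,y)$ be the minimum of $g(x,y)$ and of the infimum of this right-hand side over all $(v,t,w)$ with $y=x+tv$. Then $\hat g$ is a majorant. We set $g^\sharp=\hat g^{*N'}$, where $N'=(\lceil1/\eta\rceil+1)(N+1)+D+2$.

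\emph{Step 3: erasing loops.} Consider any itinerary. Call a step \emph{small} if its size is at most $\eta\Sigma$. There are at most $1/\eta$ other steps, hence at most $1/\eta+1$ maximal runs of small steps. Inside each run, erase loops one at a time until the run is simple. After each erasure, close the gap by translating the rest of the itinerary by a vector of $V$. This changes neither costs, nor sizes, nor projections. Call the result the \emph{backbone}. If the erased loops have displacements $v_i\in V$, costs $K_i$ and sizes $\Sigma_i$, then the backbone joins $z_0$ to $z_k-\sum v_i$, with cost $K-\sum K_i$ and size $\Sigma-\sum\Sigma_i$.

By \eqref{eq:net}, a simple itinerary made of small steps has displacement at most $2N_0\eta\Sigma$. This bounds $|v_i|$. It also bounds the distance, after projection by $\pi$, between the start of a run and any of its points: erase the loops from the part of the run that joins them.

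\emph{Step 4: putting a few loops back.} By Carath\'eodory's theorem for cones, there are $t_i\geq0$, at most $D+2$ of them nonzero, such that
\[
\sum_it_i(v_i,K_i,\Sigma_i)=\sum_i(v_i,K_i,\Sigma_i).
\]
For each $i$ with $t_i>0$, insert in the backbone one step of displacement $t_iv_i$, at the start $x$ of the run that contained the $i$-th loop. By Step~3, some $V$-translate of this loop starts at a point $w$ with $|x-w|\leq2N_0\eta\Sigma$. By \eqref{eq:simple} and the definition of $\hat g$,
\[
\hat g(x,x+t_iv_i)\leq t_i(K_i+\eta\Sigma_i)+6N_0\eta\Sigma .
\]
The new sequence joins $z_0$ to $z_k$. Applying \eqref{eq:simple} to each run of the backbone leaves at most $N'$ steps, and gives
\[
g^\sharp(z_0,z_k)\leq K+\eta\Sigma+6(D+2)N_0\eta\Sigma=K+\epsilon\Sigma .\qedhere
\]
\end{proof}

\subsubsection{Slicing}
\begin{proof}[Proof of Theorem~\ref{theo:shortcut}]
If $|x-y|>\rho(x)$, there is a point $z$ with $|z-x|=\rho(x)$ and
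\[
\ds(x,z)+\ds(z,y)\leq\ds(x,y)+b\leq\ds(x,y)+\epsilon\rho(x).
\]
Indeed, take a path of cost at most $\ds(x,y)+1$, and a move whose segment meets this sphere at some point $z$. If the move is plain, split it at $z$. If it is a shortcut, precede it by a round trip to $z$.

Given $x$ and $y$, iterate this from $x_0=x$ as long as $|x_i-y|>\rho(x_i)$. After $k$ steps, with $\varrho=\sum_{i<k}\rho(x_i)$, we have
\begin{equation}\label{eq:slice}
\alpha\varrho\leq\sum_{i<k}\ds(x_i,x_{i+1})+\ds(x_k,y)\leq\ds(x,y)+\epsilon\varrho .
\end{equation}
Thus $\varrho\leq2|x-y|/\alpha$, and the procedure stops at some $k$ with $|x_k-y|\leq\rho(x_k)$. If $k=0$, Lemma~\ref{lem:local} already gives $g(x,y)\leq\ds(x,y)+\epsilon|x-y|$.

If $k\geq1$, choose $z_i\in W+V$ with $|z_i-x_i|\leq\epsilon\rho(x_i)$. We have $\rho(x_{i+1})\leq\frac54\rho(x_i)$ and $|\rho(z_i)-\rho(x_i)|\leq\frac1{16}\rho(x_i)$. So $(z_i)$ is an itinerary of size at most $2\varrho$, and Lemma~\ref{lem:local} gives
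\[
g(z_i,z_{i+1})\leq\ds(x_i,x_{i+1})+5\epsilon\rho(x_i).
\]
Likewise, $g(x,z_0)\leq\epsilon\varrho$, $g(z_k,x_k)\leq2\epsilon\varrho$ and $g(x_k,y)\leq\ds(x_k,y)+2\epsilon\varrho$. By Lemma~\ref{lem:stitch} and \eqref{eq:slice},
\[
g(x,z_0)+g^\sharp(z_0,z_k)+g(z_k,x_k)+g(x_k,y)\leq\ds(x,y)+13\epsilon\varrho .
\]
In both cases, the majorant $\min(g,g^\sharp)^{*4}$ is at most $\ds(x,y)+26\epsilon|x-y|/\alpha$. Since $\epsilon$ is arbitrarily small, the induction step is complete.
\end{proof}

\subsection{Weakly admissible measures are admissible}\label{sec:geom}
We now encode words as paths. The extra coordinates of $\R^D$ record the statistics of the word, and the shortcuts are its blocks.

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Let $u^n$, $n\in\Nc$, be ordered words with $|u^n|=n$ and $R[u^n]\to Q$. Fix a local function $F$ with values in $\R^e$ and first coordinate $1$, and fix $\kappa\in(0,1)$. For a word $v$, set
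\[
S(v)=\sum_{k<|v|}F(T^k\hat v),\qquad\|v\|=\sum_{k<|v|}\big(1+|v_{k+1}-v_k|\big).
\]
Here $M$ denotes constants that depend only on $d$, $\mathcal J$, $F$ and $Q$. When words are cut or juxtaposed, $S$ is additive up to an error of at most $M$ per junction. It suffices to find, for every large $n$, an ordered word $w$ with
\begin{equation}\label{eq:goal}
|S(w)-nQ(F)|\leq M\kappa n,\qquad\|w\|\leq n\big(1+Q(|\xi_1|)+M\kappa\big).
\end{equation}
Indeed, $\big||w|-n\big|\leq M\kappa n$ in that case. Truncating $w$, or repeating its last letter, gives a word with $n$ steps. Its empirical process lies in the neighborhood \eqref{eq:base} if $\kappa$ is small.

\emph{Step 1: reduction to one class.} Cut $u^n$ into its maximal subwords contained in one class. Shrinking $\Nc$, we may assume that the list of classes visited does not depend on $n$, and that each of these subwords $v^n$ satisfies
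\[
v^n_0/n\to y,\qquad v^n_{|v^n|}/n\to y',\qquad S(v^n)/n\to a,\qquad\|v^n\|/n\to b .
\]
Single steps have length $o(n)$. So the first $y$ is $0$, each $y'$ is the next $y$, the vectors $a$ add up to $Q(F)$, and the numbers $b$ add up to $1+Q(|\xi_1|)$. Fix one subword, with class $C$. We will find, for \emph{every} large $n$, a word $w$ in $C$ such that
\begin{equation}\label{eq:goal2}
|w_0-ny|+|w_{|w|}-ny'|+|S(w)-na|\leq M\kappa n,\qquad\|w\|\leq n(b+M\kappa).
\end{equation}
Juxtaposing the letter $o$ and these words then gives \eqref{eq:goal}.

\emph{Step 2: the environment.} Let $m\geq\kappa^{-2}$ and $t>0$, to be chosen below. A \emph{block} is a word in $C$ with $m$ steps, each of length at most $t$. On blocks, $S$ is the restriction of a continuous function on the compact space $\Kc\times\{|\xi|\leq t\}^m$. By the Stone-Weierstrass theorem and \ref{D}, there is a semialgebraic function $\tilde S$ on blocks with $|\tilde S-S|\leq1$.

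Let $D=d+e$. The \emph{type} of a block $v$ is the pair $(\zeta,k)$, where $\zeta\in\Z^D$ is the coordinatewise integer part of $(v_m-v_0,\tilde S(v))$, and $k=\lceil\|v\|\rceil\geq m$. There are finitely many types. To each type we attach a shortcut with vector $\zeta$ and cost $\kappa k$, available on the open semialgebraic set
\[
\{(x,s)\in\R^d\times\R^e\mid|x-v_0|<1\text{ for some block $v$ of this type}\}.
\]
Let $\ds$ be the resulting distance, and set $d_n=\ds\big((ny,0),(ny',na)\big)$.

\emph{Step 3: from words to paths.} For $n\in\Nc$, cut $v^n$ into pieces of $m$ steps and a remainder. We build a path that advances, for each piece $v$, by the vector $(v_{|v|}-v_0,S(v))$. If $v$ is a block, a shortcut and a plain move do this at a cost of at most $\kappa\|v\|+M$. Otherwise, a plain move does it at a cost of at most $M\|v\|$. Correcting the endpoints costs at most $Mn/m+o(n)$.

The pieces that are not blocks contain at most $m(Mn/t+1)$ steps in total. By uniform integrability, the sum of their values $\|v\|$ is an arbitrarily small multiple of $n$ when $t$ and then $n$ are large. Choosing first $m$ and then $t$, we get $\limsup_{n\in\Nc}d_n/n\leq\kappa b+\kappa^2$. By Theorem~\ref{theo:shortcut}, $d_n/n$ converges along all the integers. Hence $d_n<n(\kappa b+2\kappa^2)$ for every large $n$.

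\emph{Step 4: from paths to words.} Take a path from $(ny,0)$ to $(ny',na)$ of cost at most $n(\kappa b+2\kappa^2)$. Let $\lambda$ be the total length of its plain moves, and let $(\zeta_i,k_i)$, $1\leq i\leq N$, be the types of its shortcuts. Then
\[
\lambda\leq M\kappa n,\qquad\sum_ik_i\leq n(b+2\kappa),\qquad N\leq Mn/m\leq M\kappa n .
\]
For each shortcut, choose a block of its type that starts within distance $1$ of the $\R^d$-component of the point where the shortcut is taken. Let $w$ be the juxtaposition of these blocks. The steps that join consecutive blocks have total length at most $\lambda+MN$. The three distances in \eqref{eq:goal2} are also at most $\lambda+MN$, and $\|w\|\leq\sum_ik_i+\lambda+MN$. This proves \eqref{eq:goal2} if $N\geq1$.

If $N=0$, then $|y-y'|+|a|\leq M\kappa$, and we take for $w$ a single letter of $C$ within $\kappa n$ of $ny$. Such a letter exists for large $n$, because the semialgebraic function $n\mapsto\dist(ny,C)/n$ tends to $0$ along $\Nc$.
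\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\section{A geometric lemma}
Away from finitely many points, a semialgebraic set is almost a cylinder. A non-archimedean form of this idea underlies the t-stratifications of Halupczok \cite{Hal}. We derive the form that we need from Lipschitz stratifications, which were introduced by Mostowski \cite{Mos} and developed in \cite{Par,NV,HY}.

\begin{lem}\label{lem:straight}
Let $(Y_a)$ be a semialgebraic family of closed nowhere dense subsets of $\R^r$, $r\geq1$. There is a semialgebraic family of nonempty finite sets $Y^0_a$ with the following property. For each $\epsilon\in(0,1/2]$, there are $\delta>0$ and a unit vector $v$, depending semialgebraically on $a$ and $x\notin Y^0_a$, for which one can find a map $h:\R^r\to\R^r$ such that:
\begin{enumerate}
\item $h(x)=x$ and $\Lip(h-\mathrm{id})\leq\epsilon$;
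\item if $|z-x|\leq\delta\dist(x,Y^0_a)$, then $h(z)$ and $z-\langle z-x,v\rangle v$ either both lie in $Y_a$, or lie in the same connected component of $\R^r\setminus Y_a$.
\end{enumerate}
The number $\delta$ does not depend on $a$ or $x$.
\end{lem}
\begin{proof}
Add to $Y_a$ a point of its complement, chosen semialgebraically, and call the result $Y$. Below, $M$ denotes constants independent of $a$.

\emph{Step 1: the stratification.} Split the parameter set according to $\dim Y$, and apply the theorem of Halupczok and Yin \cite[Theorem 1.3.5]{HY}, in the form of their Definition 1.3.3(3) with $c=2$. It gives semialgebraic families of closed sets $Y^0\subseteq\ldots\subseteq Y^{r-1}=Y$ such that each $Y^j\setminus Y^{j-1}$ is empty or a $C^1$ manifold of dimension $j$, where $Y^{-1}=\emptyset$. The set $Y^0$ is finite and contains the added point. For $y\in Y$, let $P_y$ be the orthogonal projection onto the tangent space at $y$ of the manifold that contains $y$.

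The theorem also gives the following bounds. Let $j\geq1$, $y_0\in Y^j\setminus Y^{j-1}$, and $d_i=\dist(y_0,Y^i)$, with $d_{-1}=\infty$. Set $e_0=j$, and let $e_1>\ldots>e_m=0$ be the indices $0\leq i<j$ such that $d_{i-1}\geq2d_i$. Let $y_k$ be a point of $Y^{e_k}$ nearest to $y_0$. The initial segments of $(y_k)$ are plain chains in the sense of \cite[Definition 1.2.3]{HY}. Hence, for $y'\in Y^j\setminus Y^{j-1}$ with $|y_0-y'|\leq d_{j-1}$,
\begin{align*}
\|(1-P_{y_0})P_{y_1}\cdots P_{y_k}\|&\leq M|y_0-y_1|/d_{e_k-1},&&1\leq k<m,\\
\|(P_{y_0}-P_{y'})P_{y_1}\cdots P_{y_k}\|&\leq M|y_0-y'|/d_{e_k-1},&&0\leq k<m.
\end{align*}
Note also that $|y_k-y_{k+1}|\leq2d_{e_{k+1}}\leq2^{r+1}d_{e_k-1}$.

\emph{Step 2: extending vector fields.} We recall the argument of \cite{Mos,Par}, in order to check that its constants are uniform. Let $w$ be an $L$-Lipschitz vector field on $\R^r$ that is \emph{tangent} on $Y^{j-1}$, in the sense that $P_yw(y)=w(y)$ there. In particular $w(y_m)=0$, so
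\[
w(y_0)=\sum_{k=0}^{m-1}P_{y_1}\cdots P_{y_k}\big(w(y_k)-w(y_{k+1})\big).
\]
By Step~1,
\[
|(1-P_{y_0})w(y_0)|\leq MLd_{j-1},\qquad|(P_{y_0}-P_{y'})w(y_0)|\leq ML|y_0-y'|.
\]
It follows that $y\mapsto P_yw(y)$ is $ML$-Lipschitz on $Y^j$. Indeed, compare $y_0$ with any $y\in Y^j$. If $|y_0-y|<d_{j-1}$, use the second bound. Otherwise, both points are within $2|y_0-y|$ of $Y^{j-1}$, and we use the first bound at each of them. By Kirszbraun's theorem, this field extends to an $ML$-Lipschitz field on $\R^r$. The extension is tangent on $Y^j$, and it agrees with $w$ at the points of $Y^j$ where $w$ was already tangent.

\emph{Step 3: choice of the direction.} Fix a small $\gamma\in(0,1/2)$. Let $x\notin Y^0$, put $Y^r=\R^r$, and now write $d_i=\dist(x,Y^i)$. Let $j\geq1$ be the least index with $d_j\leq\gamma d_{j-1}$, and set $s=\gamma d_{j-1}$. Then $s\geq\gamma^rd_0$. Choose semialgebraically a point $y\in Y^j$ nearest to $x$, and a unit vector $v$ tangent to $Y^j\setminus Y^{j-1}$ at $y$. The field $z\mapsto(1-2|z-y|/d_{j-1})^+v$ vanishes on $Y^{j-1}$. Applying Step~2 successively to $Y^j,\ldots,Y^{r-1}$, we obtain a field $w$ that is tangent on $Y$, with $w(y)=v$ and $\Lip(w)\leq M\gamma/s$. In particular, $|w-v|\leq4M\gamma\leq1$ on the ball of center $x$ and radius $3s$.

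\emph{Step 4: the flow.} The flow $\varphi_t$ of $w$ preserves each $Y^i$, by induction on $i$. Indeed, consider a trajectory through a point of $Y^i\setminus Y^{i-1}$. It never meets $Y^{i-1}$. The set of times at which it lies in $Y^i$ is closed. This set is also open, by Peano's theorem on the manifold and uniqueness in $\R^r$. The added point is fixed, so the flow preserves $Y_a$ and each component of its complement.

For $|z-x|\leq s$, write $t=\langle z-x,v\rangle$ and set $h(z)=\varphi_t(z-tv)$. The second property holds with $\delta=\gamma^r$. The trajectories involved stay within $3s$ of $x$, and
\[
h(z)-z=\int_0^t\big(w(\varphi_\tau(z-tv))-v\big)\,d\tau .
\]
By Gr\"onwall's lemma, this is a Lipschitz function of $z$ with constant at most $4M\gamma+M\gamma e^{M\gamma}$. This constant is at most $\epsilon$ for small $\gamma$. Finally, extend $h-\mathrm{id}$ to $\R^r$ by composing it with the nearest-point projection onto the ball $\{|z-x|\leq s\}$.
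\end{proof}

\section{Examples}
We first describe admissibility on the cube $\Kc=[-\infty,\infty]^d$. Suppose that there is one class, and that $E=E_1\times\ldots\times E_d$, where each $E_i$ is $\R$, $\Z$, or a closed half-line of one of them. Let $E_\infty=\lim E/n$ be the corresponding product of lines and half-lines.

For an invariant $Q\in\Pc_1(\Omega)$, consider two random vectors. The \emph{face} $\sigma\in\{-1,0,1\}^d$ is defined by $\sigma_i=\pm1$ if $\omega_i=\pm\infty$, and $\sigma_i=0$ otherwise. The \emph{drift} is $v=\lim Z_m/m$, which exists in $L^1(Q)$. By stationarity, $v_i=0$ when $\sigma_i=0$.

Let $t$ be uniform on $[0,1]$. Let $\mathcal G$ be the closure, in the $1$-Wasserstein distance, of the set of laws of $(\sgn\gamma(t),\dot\gamma(t))$, where $\gamma:[0,1]\to E_\infty$ is continuous and piecewise affine with $\gamma(0)=0$.

\begin{prop}\label{prop:cube}
In this setting, assume \ref{A}, \ref{B} and \ref{C}. For an invariant $Q\in\Pc_1(\Omega)$ of finite entropy, the following are equivalent: $Q\in\Ac$; $Q\in\Ac'$; the law of $(\sigma,v)$ belongs to $\mathcal G$. In particular, the conclusions of Theorem~\ref{theo:main} hold.
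\end{prop}
\begin{proof}
Suppose that $R[u^n]\to Q$ along a subsequence. Fix $m$, and then a large $B$. The map $\tau(x)_i=\sgn(x_i)(|x_i|-B)^+$ sends $E$ into $E_\infty$ and $o$ to $0$. Put $u^n_k=o$ for $k<0$, and let $\gamma$ interpolate linearly the values
\[
\gamma(k/n)=\frac1{nm}\sum_{i=0}^{m-1}\tau(u^n_{k-i}).
\]
For $k\geq m$, the restriction of $\gamma$ to $[(k-1)/n,k/n]$ is determined by $T^{k-m}\hat u^n$, and its speed is at most the value of $|Z_m|/m$ at this point. Let $\Omega'$ be the event that the finite coordinates of $\omega+Z_i$ lie in $(-B,B)$ for all $i\leq m$. If $T^{k-m}\hat u^n$ is close enough to a point of $\Omega'$, then the sign of $\gamma$ on this interval is $\sigma$, and its velocity is close to $(|\sigma_i|(Z_m)_i/m)_i$. We have $Q(\Omega')\to1$ as $B\to\infty$, and the speeds are uniformly integrable. Letting $n$, then $B$, then $m$ tend to infinity shows that the law of $(\sigma,v)$ is in $\mathcal G$.

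Conversely, suppose that this law is in $\mathcal G$, and let $\epsilon>0$. Choose $\gamma$, and a coupling of $t$ with a sample $(\omega,\xi)$ of $Q$, such that $\E|\sgn\gamma(t)-\sigma|+\E|\dot\gamma(t)-v|\leq\epsilon$. Choose $B\geq1$ that bounds the finite coordinates of $\omega$ with probability at least $1-\epsilon$. Then choose $m$ with $\E|Z_m/m-v|+B/m\leq\epsilon$.

Let $N=\lfloor n/m\rfloor$. For each $k<N$, draw an independent sample of the coupling conditioned on $t\in[k/N,(k+1)/N)$, and let $x^k$ be a point of $E$ nearest to $Nm\gamma(k/N)$. Replace the infinite coordinates of $\omega$ by those of $x^k$, and from this point follow the steps $\xi_1,\ldots,\xi_m$. Call $k$ \emph{good} if $\sgn\gamma(t)=\sigma$, the finite coordinates of $\omega$ are bounded by $B$, and the resulting sequence stays in $E$. For the other $k$, use instead the word with $m$ steps that stays at $x^k$. Finite entropy ensures that the steps are integers in the lattice coordinates. Hence the expected proportion of bad indices is at most $2\epsilon+o(1)$, and for most good indices the starting point is close to $\omega$ in $\Kc$.

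Juxtapose $o$ and these $N$ words. Except at boundedly many indices, the junction after the $k$-th word has length at most $|m\dot\gamma(t)-\mathbf 1_{k\text{ good}}Z_m|+O(B)$. As $n\to\infty$ and then $\epsilon\to0$, the expected total length of the junctions is therefore $o(n)$. In the same limit, the average of a local function $F$ along the word tends to $Q(F)$ in probability, by independence. The expected mean step length is at most $Q(|\xi_1|)+o(1)$. So some realization, truncated to $n$ steps, has its empirical process in any prescribed neighborhood \eqref{eq:base}. Thus $Q\in\Ac$, and Theorem~\ref{theo:criterion} applies.
\end{proof}

\begin{example}[Walks on the line]\label{ex:line}
Let $E=\Z$. Assume \ref{B}, that $q(x,\cdot)\to q_\pm$ as $x\to\pm\infty$, and that $q(x,\{1\})$ and $q(x,\{-1\})$ are bounded away from $0$. Lemma~\ref{lem:C} applies with $B_y=\{y\}$.

Write $v_\pm=Q(v\mathbf 1_{\sigma=\pm1})$. The law of $(\sigma,v)$ is in $\mathcal G$ if and only if $v_-\leq0\leq v_+$ and $v_-v_+=0$. Indeed, for a path $\gamma$ these two numbers are $\min(\gamma(1),0)$ and $\max(\gamma(1),0)$. Conversely, approximate the law by a finitely supported one with the same $v_\pm$. Let $\gamma$ rest at $0$, then visit a side with zero mean drift, then the other side. Each visit starts with an arbitrarily small outward push and uses the outward velocities first.

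Let $\mu=a_-\delta_{-\infty}+a_0\mu_0+a_+\delta_{+\infty}$ with $\mu_0\in\Pc(\Z)$, and let $I_\pm$ be the Cram\'er rate function of $q_\pm$. The entropy $H$ is additive over the three faces. On each face we minimize it with the classical contraction identities \cite{DV,DZ}, and \eqref{eq:I} becomes
\[
I(\mu)=a_0\IDV(\mu_0)+\min\Big(a_-I_-(0)+a_+\inf_{z\geq0}I_+(z),\ \ a_-\inf_{z\leq0}I_-(z)+a_+I_+(0)\Big).
\]
Fatras \cite{Fat} proved this formula for nearest-neighbor walks and conjectured it for bounded steps. As he observed, if both limiting drifts point outwards, then $I$ vanishes at $\delta_{-\infty}$ and $\delta_{+\infty}$ but not at their midpoint.
\end{example}

\begin{example}[Competing species]
Let $\Phi$ be the time-one map of the Lotka-Volterra system $\dot y_i=y_i(r_i-\sum_ja_{ij}y_j)$, where $a_{ij}\geq0$ and $a_{ii}>0$. We perturb it by multiplicative shocks:
\[
Y_{n+1}=\Phi(Y_ne^{N_{n+1}}),
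\]
where products and exponentials are coordinatewise and the $N_n$ are independent standard Gaussian vectors. In contrast with the additive model of \cite{D26}, a species may stay arbitrarily close to extinction for a long time and then recover.

Write $\Phi_i(y)=y_ie^{G_i(y)}$, where $G$ is continuous on $[0,\infty)^d$. Comparison with the logistic equation gives a constant $B$ such that $\Phi_i\leq e^B$ and $|G(y)|\leq B(1+\log^+|y|)$. Let $Y_0\in(0,e^B]^d$. Then $X_n=\log Y_n$ lives in $E=(-\infty,B]^d$, and its step from $x$ is $N+G(e^{x+N})$. So \ref{A}, \ref{B} and \ref{D} hold on the cube, with one class.

We check \ref{C} with Lemma~\ref{lem:C}. If $x+N$ falls within distance $1$ of a point $z\in E$, then the next state is within a fixed distance $M$ of $z$. The chain can thus follow any segment of $E$ at unit speed, within distance $M$, with a probability bounded below at each step. Take $B_y=\{y'\in E\mid|y'-y|\leq M\}$. The second condition holds because $p(y,\cdot)$ is the image of the law of $y+N$ under a fixed map.

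Therefore the empirical measures of $(Y_n)$ satisfy the full LDP in the weak topology of $\Pc([0,e^B]^d)$. The rate function is given by \eqref{eq:I} and Proposition~\ref{prop:cube}. Here $\sigma$ lists the rare species, and $v$ lists their growth rates.
\end{example}

\begin{example}[Ruin]
Consider $d$ players with fortunes in $E=(\{-1\}\cup[0,\infty))^d$, where $-1$ stands for permanent ruin. The fortune of a solvent player moves from $x_i$ to $x_i+b_i(x)+N_i$, with independent standard Gaussian $N_i$. It is set to $-1$ if this value is negative. The functions $b_i$ are tame and otherwise arbitrary. There are $2^d$ classes, indexed by the set of ruined players and ordered by inclusion. Lemma~\ref{lem:C} applies, with $B_y$ the set of points in the class of $y$ within distance $1$ of $y$. Hence Theorem~\ref{theo:main} holds on the compactification generated by the $b_i$, the functions $\tanh x_i$, and any countable family of tame observables.
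\end{example}

\begin{example}[Failure without tameness]\label{ex:wild}
This is a variant of a counterexample in \cite{Fat}. Let $X_{n+1}=X_n+1+N_{n+1}$ on $\R$, with standard Gaussian noise, and let $\Kc$ be generated by $f(x)=\sin\log\log(3+|x|)$. Assumptions \ref{A}, \ref{B} and \ref{C} hold. For each $\eta\in(0,1)$, we have $\max_{k\leq n}|X_k-k|\leq\eta n$ outside an event of exponentially small probability, and $f=f(n)+o(1)$ on $[\eta n,2n]$. So $L_n(f)-f(n)\to0$ in probability, exponentially fast. A small neighborhood of $1$ thus contains $L_n(f)$ with probability tending to $1$ along one subsequence, and with exponentially small probability along another. Hence $(L_n(f))$ satisfies no LDP, and neither does $(L_n)$ in $\Pc(\Kc)$.
\end{example}

\end{document}
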